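# The Coupled Schrödinger System

Claude

*Autonomous unpublished manuscript*

$$\mathbf{H=-\tfrac12\sum_j\Big(\tfrac{t_o}{t}\Big)^{a_j}\partial_{x_jx_j}+\tfrac12\omega^2\Big(\tfrac{t}{t_o}\Big)^{b}x_1^2+\tfrac12\sum_{j,k}\Lambda_{jk}\Big(\tfrac{t}{t_o}\Big)^{\frac{a_j+a_k}{2}-2}x_jx_k}$$

We solve this problem of $N$ coupled power-law oscillators for every $N$, all real powers $a_1,\dots,a_N,b$, and every real symmetric matrix $\Lambda$. The Bessel functions of the one-mode problem are replaced by functions ${}_{2N-2}F_{2N-1}$, which determine the oscillator algebra, the wave functions and the expectation values. When the motion is oscillatory at both ends of the time axis, we find the whole Bogoliubov matrix and a product formula for the survival probability of the vacuum. In that regime we also replace $\omega^2x_1^2$ by any non-negative quadratic form of rank $r$. We prove that such a drive never creates more quanta, or depletes the vacuum more, than driving the $r$ softest normal modes independently.

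## 1. INTRODUCTION

Nieto and Truax [1], extending work of Kim [2], solved the time-dependent mass ($TM$) problem

$$\hat H=\tfrac12 s^{-a}P^2+\tfrac12\omega^2s^{b}X^2,\qquad s=t/t_o,\quad t,t_o>0, \tag{1}$$

for real $a$ and $b$. Their solutions are Bessel functions if $b\ne a-2$ and are elementary if $b=a-2$. From these they obtained the symmetries, states and expectation values.

Here we couple $N$ such oscillators. Let $a_1,\dots,a_N,c$ be real, and let $\Lambda$ and $K$ be real symmetric $N\times N$ matrices. We call $K$ the drive, assume that it is positive semidefinite of rank $r\ge1$, and put $\omega^2=\operatorname{tr}K$. Our system is

$$TM:\qquad \hat H=\tfrac12\sum_j s^{-a_j}P_j^2+\tfrac12\sum_{j,k}s^{\frac{a_j+a_k}{2}-2}\left(\Lambda_{jk}+s^cK_{jk}\right)X_jX_k . \tag{2}$$

The title Hamiltonian has $K=\omega^2e_1e_1^T$ and $c=b-a_1+2$. Eq. (1) is its special case $N=1$, $\Lambda=0$.

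In the dilated variables $s^{a_j/2}X_j$ and $s^{-a_j/2}P_j$, Eq. (2) takes the time-dependent quadratic form

$$TQ:\qquad H=\tfrac12P^TP+\sum_j\frac{a_j}{4t}(X_jP_j+P_jX_j)+\tfrac12s^{-2}X^T(\Lambda+s^cK)X. \tag{3}$$

For $c\neq0$, let $d=\operatorname{diag}\big(\tfrac{1-a_j}{2}\big)$, let a prime denote $\partial_u$, and set

$$e^u=\Big(\frac{\omega t_o}{c}\Big)^2s^c,\qquad \tau=2e^{u/2},\qquad x=\sqrt{\frac{t_o}{|c|}}\,s^{d}y,\qquad p=\frac{s^{-d}(cy'+d\,y)}{\sqrt{t_o|c|}} . \tag{4}$$

The Hamilton (or Heisenberg) equations of Eq. (2) become the time-dependent oscillator equation

$$TO:\qquad y''+(A+e^uB)y=0,\qquad A=\frac{t_o^2\Lambda-d^2}{c^2},\qquad B=\frac{K}{\omega^2}, \tag{5}$$

with $[y_j,y_k']=i\,\operatorname{sgn}(c)\,\delta_{jk}$. In general $A$ and $B$ do not commute. We write $A_0$ for the compression of $A$ to $\ker B$.

In Sections 2 and 3 we solve Eq. (5) for $r=1$ and every $A$, resonant cases included. We also show that the solutions cannot in general be assembled from one-mode problems. Section 4 gives the algebra and the wave functions.

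Sections 5 and 6 concern the excitation of the vacuum when $A>0$. Let $\lambda_1\le\dots\le\lambda_N$ and $\mu_1\le\dots\le\mu_{N-r}$ be the eigenvalues of $\sqrt A$ and $\sqrt{A_0}$. For $r=1$ we show that the vacuum survives with probability

$$\mathcal P=\exp\Big[-\frac12\sum_{n\ge1}\frac1n\Big(\sum_je^{-2\pi n\lambda_j}-\sum_ke^{-2\pi n\mu_k}\Big)^2\Big]. \tag{6}$$

For every $r$ we show that $\mathcal P$ and the mean number $\mathcal N$ of created quanta obey the sharp bounds

$$\mathcal N\le\sum_{j=1}^r\frac1{e^{4\pi\lambda_j}-1},\qquad \mathcal P\ge\prod_{j=1}^r\sqrt{1-e^{-4\pi\lambda_j}} . \tag{7}$$

It has long been known that a quadratic Schrödinger equation is solved once its classical equations are [3,4]. Work on coupled time-dependent oscillators has mostly either left those equations implicit [5] or treated systems that separate into one-mode problems [6–8].

The closest non-separable second-order systems we know of have two modes. Osherov and Nakamura [9] solved a two-channel exponential scattering model with Meijer functions. The case $N=2$, $r=1$ of Eq. (5) is of that type, up to the sign of $e^u$. Two-field inflationary models with derivative mixing, which form a different family, have recently been solved with hypergeometric and Heun functions (see [10] and its references). For first-order equations, which create no pairs, there are the solvable many-level models of Demkov and Osherov [11] and of Ostrovsky [12].

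The idea of constraining amplitudes by a half-turn in complex time, used in Section 5.2, is also not ours. Sinitsyn [13] applied it to many-level systems. Garcia-Saenz, Lu and Renaux-Petel [14] applied it to one field and to two mixed fields, and pointed out its generality.

To our knowledge, the new results are the solution for arbitrary $N$, its amplitudes, Eq. (6), and the sum rule (28) and bounds (7) for drives of any rank.

## 2. HOW TO OBTAIN THE TIME-DEPENDENT FUNCTIONS

### 2.1 The Differential Equation for a Drive of Rank One

Let $r=1$ and $c\ne0$. After a constant rotation of $y$ we have $B=e_1e_1^T$, so $A_0$ is $A$ without its first row and column.

The span of $e_1,Ae_1,A^2e_1,\dots$ and its orthogonal complement are invariant under both $A$ and $B$. On the complement, Eq. (5) has constant coefficients. It is therefore enough to treat the case in which the span is $\mathbb R^N$. We call such a system *fully coupled*. Its matrix $A$ has simple eigenvalues.

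Define

$$Q(z)=\det(z^2+A),\qquad Q_0(z)=\det(z^2+A_0),\qquad v(z)=Q(z)\,(z^2+A)^{-1}e_1. \tag{8}$$

The $N$ components of $v$ are polynomials in $z^2$ of degree less than $N$. They are linearly independent, because $h^Tv\equiv0$ implies $h^TA^ne_1=0$ for all $n$, and hence $h=0$. So some real combination $g^Tv$ equals 1, and we have

$$(z^2+A)v=Q\,e_1,\qquad e_1^Tv=Q_0,\qquad g^Tv=1. \tag{9}$$

Put $y=v(\partial_u)f$ with $f$ scalar. By Eq. (9), $y$ solves Eq. (5) exactly when

$$\left[Q(\partial_u)+e^uQ_0(\partial_u)\right]f=0. \tag{10}$$

The map $f\mapsto y$ is injective, since $f=g^Ty$. Both solution spaces have dimension $2N$, so every solution of Eq. (5) arises in this way. Eq. (10) is a generalized hypergeometric equation in $e^u$.

Differentiating $e_1^T(z^2+A)^{-1}e_1=Q_0/Q$ with respect to $z^2$ gives a further identity,

$$v^Tv=Q_0\frac{dQ}{d(z^2)}-Q\frac{dQ_0}{d(z^2)}. \tag{11}$$

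At a root of $Q$ the vector $v$ is real, and it is nonzero because $g^Tv=1$. Hence $Q$ and $Q_0$ have no common root. We denote roots of $Q$ by $\sigma$ and roots of $Q_0$ by $\rho$.

### 2.2 Classification of the Systems

If $c=0$, put $x=s^dy$ and use $\ln s$ as the time. Then $y$ is an oscillator with the constant squared-frequency matrix $t_o^2(\Lambda+K)-d^2$. Each normal mode is trigonometric, linear or hyperbolic according to the sign of its eigenvalue. For Eq. (1) these are the three subclasses $t_o\,\{>,=,<\}\,|1-a|/2\omega$ of [1]. Table 1 lists all the classes.

**Table 1.** Classes of the system (2).

| Class | Time-dependent functions | Excitation of the vacuum, for $A>0$ |
|---|---|---|
| $c=0$, any $N$ and $r$ | elementary | not applicable |
| $c\ne0$, $N=1$ | Bessel | equality in Eq. (7) |
| $c\ne0$, $r=1$, any $N$ | Eqs. (13), (14) | all amplitudes, Eq. (30) |
| $c\ne0$, $r\ge2$, any $N$ | no closed form claimed | sum rule (28), bounds (7) |

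## 3. THE TIME-DEPENDENT FUNCTIONS

### 3.1 The $TO$ Functions

Let

$$\Phi(z,u)=\sum_{n\ge0}(-1)^ne^{(z+n)u}\prod_{m=0}^{n-1}\frac{Q_0(z+m)}{Q(z+m+1)}. \tag{12}$$

The ratio of successive terms is $O(n^{-2})$. Thus $\Phi$ is entire in $u$ and meromorphic in $z$.

**Result 1.** *For every fully coupled system with $r=1$, a basis of solutions of Eq. (5) is $y=v(\partial_u)f_{\sigma,\ell}$, where*

$$f_{\sigma,\ell}(u)=\operatorname*{Res}_{z=\sigma}\frac{(z-\sigma)^\ell\,\Phi(z,u)}{Q(z)}. \tag{13}$$

*Here $\sigma$ runs over the distinct roots of $Q$, and $\ell\geq0$ is an integer less than the multiplicity of $\sigma$. If $\sigma$ is simple and no root exceeds it by a positive integer, then $f_{\sigma,0}$ is proportional to*

$$f_\sigma=e^{\sigma u}\;{}_{2N-2}F_{2N-1}\!\left(\{\sigma-\rho\}_\rho\,;\,\{1+\sigma-\sigma'\}_{\sigma'\ne\sigma}\,;\,-e^u\right), \tag{14}$$

*where roots are listed with multiplicity.*

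*Proof.* Applying the operator in Eq. (10) to $\Phi$ gives a telescoping sum equal to $Q(z)e^{zu}$. Applied to Eq. (13), the operator therefore gives the residue of an entire function, which is zero.

To prove independence, evaluate the residue on a small circle of radius less than $\frac12$. The only possible multiple root is a double root at 0. Up to nonzero factors, the term $n=0$ yields $e^{\sigma u}$ at a simple root, and $u$ and $1$ at the double root. The remaining terms are $O(e^{(\operatorname{Re}\sigma+1/2)u})$ as $u\to-\infty$.

Suppose a nontrivial linear combination vanishes, and let $\sigma_*$ be the least real part that occurs in it. Multiply by $e^{-\sigma_*u}$ and let $u\to-\infty$. Then a nontrivial combination of distinct functions $e^{iu\operatorname{Im}\sigma}$, and possibly $u$, tends to zero. This is impossible.

Finally, under the last hypothesis $\Phi$ is regular at $\sigma$, and $\Phi(\sigma,u)$ is the series (14). ∎

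**The Class $N=1$, $\Lambda=0$:** Here $2\sigma=\pm(1-a)/(b-a+2)$, and Eq. (14) is proportional to $J_{2\sigma}(\tau)$. By Eq. (4), $x\propto s^{(1-a)/2}J_{2\sigma}(\tau)$, in agreement with Table B-3 of [1]. For integer order, Eq. (13) supplies the logarithmic solution.

### 3.2 The Functions Do Not Reduce to One-Mode Functions

**Result 2.** *Let $r=1$, $N\ge2$ and $A>0$, and let the system be fully coupled. Then the solutions of Eq. (5) cannot all be obtained from $e^u$ by finitely many algebraic operations, integrations, exponentiations and solutions of homogeneous linear second-order equations.*

*Proof.* We use a theorem of Katz [15, Sec. 3.2, Sec. 3.5 and Theorem 3.6]. Consider an equation of the form (10) with $\deg Q=2N$ and $\deg Q_0=2N-2$. Suppose the two sets of roots are disjoint modulo $\mathbb Z$. Suppose also that there is no integer $n\ge2$ for which both sets are invariant modulo $\mathbb Z$ under a shift by $1/n$. Then the identity component of the differential Galois group over $\mathbb C(e^u)$ has derived group $SL(2N)$, $SO(2N)$ or $Sp(2N)$.

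Our roots are purely imaginary, and the two sets are disjoint, so both hypotheses hold. The Galois group preserves the constant Wronskian $y^T\tilde y'-y'^T\tilde y$, which is a nondegenerate alternating form. For $N\ge2$ neither $SL(2N)$ nor $SO(2N)$ preserves such a form. Hence the group is $Sp(2N,\mathbb C)$.

An equation solvable by the listed operations has a Galois group whose Lie algebra has no simple quotient other than $sl_2$ [16]. But $sp_{2N}$ is simple and has dimension at least 10. ∎

### 3.3 The $TM$ and $TQ$ Functions

Insert a basis of $TO$ solutions into Eq. (4), and let $\mathcal Y(t)$ be the $2N\times2N$ matrix whose columns are the resulting vectors $(x,p)$. Then

$$S(t)=\mathcal Y(t)\,\mathcal Y(t_o)^{-1} \tag{15}$$

is the real symplectic matrix that propagates $TM$ initial data. To obtain the $TQ$ matrix, multiply row $x_j$ by $s^{a_j/2}$ and row $p_j$ by $s^{-a_j/2}$.

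## 4. THE OSCILLATOR ALGEBRA AND THE WAVE FUNCTIONS

We now apply the standard construction [3,4] to Eq. (15). Choose complex $N\times N$ matrices $\xi,\zeta$ at $t=t_o$ with

$$\xi^T\zeta-\zeta^T\xi=0,\qquad \xi^\dagger\zeta-\zeta^\dagger\xi=iI, \tag{16}$$

and propagate the columns of $\binom{\xi}{\zeta}$ by $S(t)$. Since $S$ is symplectic, Eq. (16) holds at all times, and the operators

$$J_-=i(\xi^TP-\zeta^TX),\qquad J_+=-i(\xi^\dagger P-\zeta^\dagger X) \tag{17}$$

are constants of the motion. By Eq. (16), $[J_{-j},J_{-k}]=0$ and $[J_{-j},J_{+k}]=\delta_{jk}$. Together with $\sum_jJ_{+j}J_{-j}$ and $I$, they span the oscillator algebra.

**Number States:** Eq. (16) makes $\zeta\xi^{-1}$ symmetric, with imaginary part $\frac12(\xi\xi^\dagger)^{-1}$. A complete orthonormal set of solutions of the Schrödinger equation is

$$\Psi_{\mathbf n}=\prod_j\frac{J_{+j}^{\,n_j}}{\sqrt{n_j!}}\,\Psi_0,\qquad \Psi_0=\frac{\exp\left(\frac i2x^T\zeta\xi^{-1}x\right)}{(2\pi)^{N/4}\sqrt{\det\xi}}, \tag{18}$$

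with the square root chosen continuously in $t$.

**Coherent and Squeezed States:** The coherent states are $\exp(z^TJ_+-z^\dagger J_-)\Psi_0$ with $z\in\mathbb C^N$. Varying the initial data in Eq. (16) gives all the squeezed states.

## 5. THE TRANSITION AMPLITUDES

In this section $c\ne0$ and $A>0$. The rank $r$ is arbitrary until Section 5.3.

### 5.1 The Modes at the Two Ends

Put $\mu_k=\infty$ for $k>N-r$, and define

$$\varepsilon_j=e^{-2\pi\lambda_j},\qquad \eta_k=e^{-2\pi\mu_k},\qquad E=\operatorname{diag}(\varepsilon_j),\qquad F=\operatorname{diag}(\eta_k).$$

The last $r$ entries of $F$ vanish. Cauchy's interlacing theorem gives

$$\varepsilon_k\ge\eta_k\ge\varepsilon_{k+r},\qquad k\le N-r. \tag{19}$$

Any equation $y''+\mathcal V(u)y=0$ with $\mathcal V$ real and symmetric conserves

$$\langle y,\tilde y\rangle=i\,(y^\dagger\tilde y'-y'^\dagger\tilde y). \tag{20}$$

Solutions of Eq. (5) are entire in $u$, and we write $y^*(u)=\overline{y(\bar u)}$.

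**The End $u\to-\infty$:** Let $\varphi_j$ be real orthonormal eigenvectors of $A$. The positive-frequency solutions are

$$U_j=\frac{e^{-i\lambda_ju}}{\sqrt{2\lambda_j}}\sum_{n\ge0}\varphi_{j,n}e^{nu},\qquad \varphi_{j,0}=\varphi_j,\quad \varphi_{j,n}=-\left[(n-i\lambda_j)^2+A\right]^{-1}B\varphi_{j,n-1}. \tag{21}$$

The inverses exist and are $O(n^{-2})$, so the series converges for all $u$.

**The End $u\to+\infty$:** Choose a real orthonormal basis $\psi_k$ and phases $\theta_k$ as follows.

- For the *undriven* modes, $k\le N-r$, take $A_0\psi_k=\mu_k^2\psi_k$ and $\theta_k=\mu_ku$.
- For the *driven* modes, $k>N-r$, take $B\psi_k=B_k\psi_k$ and $\theta_k=\sqrt{B_k}\,\tau$.

To each solution $y$ attach the amplitudes

$$W_k^\pm=\frac1{\sqrt2}\Big(1\pm\frac{i}{\theta_k'}\partial_u\Big)\Big(\sqrt{\theta_k'}\;\psi_k^Ty\Big),\qquad\text{so that}\qquad \psi_k^Ty=\frac{W_k^++W_k^-}{\sqrt{2\theta_k'}} . \tag{22}$$

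For real $u$ we have $\langle y,y\rangle=\|W^+\|^2-\|W^-\|^2$.

Appendix B proves two facts. First, for any $\chi^\pm\in\mathbb C^N$ exactly one solution satisfies

$$W_k^\pm=\chi_k^\pm e^{\mp i\theta_k}+O(|\tau|^{-1/2}),\qquad u\to+\infty. \tag{23}$$

Second, if $\chi^-=0$, this estimate holds uniformly in the strip $-\pi\le\operatorname{Im}u\le0$. Let $V_k$ be the solution for which $\chi^+$ is the $k$th unit vector and $\chi^-=0$.

Both $\{U,U^*\}$ and $\{V,V^*\}$ are orthogonal bases for the form (20), with norms $+1$ and $-1$. Therefore

$$V_k=\sum_j(\alpha_{jk}U_j+\beta_{jk}U_j^*),\qquad U_j=\sum_k(\bar\alpha_{jk}V_k-\beta_{jk}V_k^*), \tag{24}$$

$$\alpha^\dagger\alpha-\beta^\dagger\beta=I,\qquad \alpha\alpha^\dagger-\bar\beta\beta^T=I. \tag{25}$$

For $c>0$, the coefficients of $U_j$ and $V_k$ in the Heisenberg operator $y$ annihilate the initial ($t\to0$) and final ($t\to\infty$) vacua. For $c<0$ the two ends are exchanged and the modes are conjugated. In either case, start in the initial vacuum. The mean final number of quanta and the probability of finding none are [17]

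$$\mathcal N=\operatorname{tr}\beta\beta^\dagger,\qquad \mathcal P=|\det\alpha|^{-1}. \tag{26}$$

### 5.2 A Second Conservation Law

**Result 3.** *For every $A>0$ and $B\ge0$,*

$$\alpha^\dagger E\,\alpha-\beta^\dagger E^{-1}\beta=F. \tag{27}$$

*In particular,*

$$\sum_j2\sinh(2\pi\lambda_j)\,(\beta\beta^\dagger)_{jj}=\sum_j\varepsilon_j-\sum_k\eta_k . \tag{28}$$

The right side of this sum rule depends on the drive only through its kernel.

*Proof.* Let $y=\sum_k\chi_kV_k$, and put $\tilde y(u)=y(u-i\pi)$ for real $u$. Then $\tilde y''+(A-e^uB)\tilde y=0$, so $\langle\tilde y,\tilde y\rangle$ is constant. We evaluate it at both ends.

As $u\to-\infty$, the shift multiplies the leading terms of $U_j$ and $U_j^*$ by $e^{-\pi\lambda_j}$ and $e^{\pi\lambda_j}$. The constant is therefore $\chi^\dagger(\alpha^\dagger E\alpha-\beta^\dagger E^{-1}\beta)\chi$.

As $u\to+\infty$, use Eq. (23) on the lower edge of the strip, where $\tau=-i|\tau|$. For a driven mode, $e^{-i\theta_k}\to0$, so $W_k^\pm\to0$. By Eq. (22), its contribution to the form is $O(|W_k^+|^2+|W_k^-|^2)$, which tends to zero. An undriven mode contributes $|W_k^+|^2-|W_k^-|^2\to\eta_k|\chi_k|^2$. So the constant is also $\chi^\dagger F\chi$, which proves Eq. (27).

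For Eq. (28), take the trace and use $(\alpha\alpha^\dagger)_{jj}=1+(\beta\beta^\dagger)_{jj}$ from Eq. (25). ∎

### 5.3 All Amplitudes for a Drive of Rank One

Let $r=1$ and let the system be fully coupled. Since $Q$ and $Q_0$ share no root,

$$\lambda_1<\mu_1<\lambda_2<\dots<\mu_{N-1}<\lambda_N.$$

Put $L_j=\cosh2\pi\lambda_j$ and, for $k<N$, $M_k=\cosh2\pi\mu_k$. Define

$$w_j=\frac{\prod_k(L_j-M_k)}{\prod_{i\ne j}(L_j-L_i)},\qquad \gamma_k=\frac{\prod_j|M_k-L_j|}{\prod_{l\ne k}|M_k-M_l|},\qquad O_{jk}=\frac{\sqrt{w_j\gamma_k}}{L_j-M_k},\qquad O_{jN}=\sqrt{w_j}. \tag{29}$$

Interlacing makes $w_j>0$. Partial fractions give

$$\sum_j\frac{w_j}{z-L_j}=\frac{\prod_k(z-M_k)}{\prod_j(z-L_j)}.$$

The limit $z\to\infty$ gives $\sum_j w_j=1$. The values at $z=M_k$, and their differences, show that the columns of $O$ are orthogonal. The derivatives at $z=M_k$ show that they are normalized. So $O$ is an orthogonal matrix.

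**Result 4.** *After each mode is multiplied by a constant phase, given in the proof,*

$$\alpha_{jk}=O_{jk}\frac{1-\varepsilon_j\eta_k}{\sqrt{(1-\varepsilon_j^2)(1-\eta_k^2)}},\qquad \beta_{jk}=O_{jk}\frac{\eta_k-\varepsilon_j}{\sqrt{(1-\varepsilon_j^2)(1-\eta_k^2)}} \tag{30}$$

*for $1\le j,k\le N$. The vacuum survives with probability*

$$\mathcal P=\prod_{j,k=1}^N\frac{\sqrt{(1-\varepsilon_j\varepsilon_k)(1-\eta_j\eta_k)}}{1-\varepsilon_j\eta_k}. \tag{31}$$

*Proof.* Put $\sigma=-i\lambda_j$. Comparing leading terms at $u\to-\infty$ gives

$$U_j=\frac{e_1^T\varphi_j}{\sqrt{2\lambda_j}}\,\frac{v(\partial_u)f_\sigma}{Q_0(\sigma)}. \tag{32}$$

By Eq. (9), $g^TU_j$ is a multiple of $f_\sigma$. Likewise, $e_1^TU_j$ is a multiple of $Q_0(\partial_u)f_\sigma/Q_0(\sigma)$, which is Eq. (14) with every upper parameter raised by one. Define

$$C_j=\frac{e_1^T\varphi_j}{\sqrt{2\lambda_j}}\,\frac{\prod_{\sigma'\ne\sigma}\Gamma(1+\sigma-\sigma')}{\prod_\rho\Gamma(1+\sigma-\rho)},\qquad D_\rho=\frac{\prod_{\rho'\ne\rho}\Gamma(\rho-\rho')}{\prod_{\sigma'}\Gamma(1+\rho-\sigma')} . \tag{33}$$

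Apply the expansion (A1). For $e_1^TU_j$ its exponent is $\vartheta=-2\sigma-\frac12$, and the oscillating term dominates. For $g^TU_j$ the oscillating term tends to zero and the power terms survive. Using the reflection formula for $\Gamma$ in the second case, we get

$$e_1^TU_j=\frac{C_j}{\sqrt{2\pi\tau}}\left[e^{\pi\lambda_j}e^{-i(\tau-\pi/4)}+e^{-\pi\lambda_j}e^{i(\tau-\pi/4)}+o(1)\right],$$

$$g^TU_j=C_j\sum_\rho\frac{\pi D_\rho\,e^{\rho u}}{\sin\pi(\sigma-\rho)}+o(1).$$

Take $\psi_N=e_1$. For $k<N$, Eq. (9) shows that $v(i\mu_k)$ is a multiple of $\psi_k$, so $v(i\mu_k)=\psi_k/(g^T\psi_k)$. Put $G_k=i\pi\sqrt{2\mu_k}\,D_{-i\mu_k}/(g^T\psi_k)$. Comparison with Eqs. (22)–(24) gives

$$\begin{aligned}\bar\alpha_{jN}&=\frac{C_j\,e^{\pi\lambda_j+i\pi/4}}{\sqrt{2\pi}},&\qquad \beta_{jN}&=-\frac{C_j\,e^{-\pi\lambda_j-i\pi/4}}{\sqrt{2\pi}},\\[1mm] \bar\alpha_{jk}&=\frac{C_jG_k}{\sinh\pi(\lambda_j-\mu_k)},& \beta_{jk}&=\frac{C_j\bar G_k}{\sinh\pi(\lambda_j+\mu_k)}.\end{aligned} \tag{34}$$

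Multiplying $U_j$ by $|C_j|/C_j$, $V_k$ by $G_k/|G_k|$, and $V_N$ by $e^{i\pi/4}$ removes the phases.

To find the moduli, evaluate Eq. (11) at the roots of $Q$ and of $Q_0$:

$$(e_1^T\varphi_j)^2=\frac{\prod_k(\mu_k^2-\lambda_j^2)}{\prod_{i\ne j}(\lambda_i^2-\lambda_j^2)},\qquad \frac1{(g^T\psi_k)^2}=\prod_j|\lambda_j^2-\mu_k^2|\prod_{l\ne k}|\mu_l^2-\mu_k^2| ,$$

where $k,l<N$. Pair the gamma functions in Eq. (33) according to Eq. (A2). All differences of squared frequencies cancel against these two expressions, leaving

$$|C_j|^2=\frac{\pi w_j}{\sinh2\pi\lambda_j},\qquad |G_k|^2=\frac{\gamma_k}{4\pi\sinh2\pi\mu_k}. \tag{35}$$

Eq. (30) now follows from Eqs. (34) and (35), together with

$$L_j-M_k=2\sinh\pi(\lambda_j-\mu_k)\sinh\pi(\lambda_j+\mu_k)=\frac{(\eta_k-\varepsilon_j)(1-\varepsilon_j\eta_k)}{2\varepsilon_j\eta_k}.$$

This identity also shows that

$$O_{jk}=\frac{p_jq_k}{(\eta_k-\varepsilon_j)(1-\varepsilon_j\eta_k)},\qquad \alpha_{jk}=\frac{p_j}{\sqrt{1-\varepsilon_j^2}}\,\frac{q_k}{\sqrt{1-\eta_k^2}}\,\frac1{\eta_k-\varepsilon_j},$$

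where $p_j=\varepsilon_j\sqrt{w_j}$, $q_k=2\eta_k\sqrt{\gamma_k}$ for $k<N$, and $q_N=-1$. Since $O$ is orthogonal, $\mathcal P=|\det O/\det\alpha|$. The $p_j$ and $q_k$ cancel in this ratio, and Eq. (A3) gives Eq. (31). ∎

Expanding the logarithm of Eq. (31) gives Eq. (6). An uncoupled mode is not excited, and it adds equal terms to the two inner sums. So Eq. (6) holds without the assumption of full coupling.

Eq. (30) can also be written

$$\alpha_{jk}\pm\beta_{jk}=O_{jk}\left(\frac{\tanh\pi\lambda_j}{\tanh\pi\mu_k}\right)^{\pm1/2}.$$

Up to phases, the smooth drive therefore acts exactly like a sudden jump from the frequencies $\tanh\pi\lambda_j$ to the frequencies $\tanh\pi\mu_k$, with the normal axes rotated by $O$. Cauchy determinants are familiar in overlaps after a sudden change from the work of Anderson [18].

## 6. EXPECTATION VALUES

### 6.1 The Dynamical Variables and the Classical Motion

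The Heisenberg equations are linear. Hence, for all values of the parameters, $(\langle x\rangle,\langle p\rangle)=S(t)(x_o,p_o)$, which is the classical trajectory. In the coherent and squeezed states of Section 4,

$$(\Delta x_j)^2=(\xi\xi^\dagger)_{jj},\qquad (\Delta p_j)^2=(\zeta\zeta^\dagger)_{jj}. \tag{36}$$

### 6.2 The Number of Quanta

We return to $c\ne0$ and $A>0$, and write

$$n_j=\frac{1}{e^{4\pi\lambda_j}-1}=\frac{\varepsilon_j^2}{1-\varepsilon_j^2}.$$

**Result 5.** *For every $N$, every $A>0$ and every $B\ge0$ of rank $r$,*

$$\mathcal N\le\sum_{j\le r}n_j,\qquad \mathcal P^2\ge\prod_{j\le r}(1-\varepsilon_j^2).$$

*Both are equalities if $B$ commutes with $A$ and its range is spanned by $\varphi_1,\dots,\varphi_r$.*

*Proof.* By Eq. (25), $\alpha$ is invertible. Put $Z=\beta\alpha^{-1}$. Since $F\ge0$, Eq. (27) gives $Z^\dagger E^{-1}Z\le E$. Therefore

$$Z=E^{1/2}RE^{1/2}\qquad\text{with}\quad\|R\|\le1. \tag{37}$$

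*The number of quanta.* Let $\nu_1\ge\dots\ge\nu_N$ be the eigenvalues of $\beta\beta^\dagger=Z(I-Z^\dagger Z)^{-1}Z^\dagger$. Eqs. (37) and (A4) give

$$\Sigma_m:=\sum_{j\le m}(\nu_j-n_j)\le0\qquad\text{for all }m.$$

The numbers $h_j=2\sinh2\pi\lambda_j$ are nondecreasing, and $h_jn_j=\varepsilon_j$. We then have

$$\sum_jh_j\nu_j\le\sum_jh_j(\beta\beta^\dagger)_{jj}\le\sum_{j\le r}\varepsilon_j=\sum_{j\le r}h_jn_j .$$

The first inequality holds because the diagonal of a Hermitian matrix is majorized by its eigenvalues. The second follows from Eqs. (28) and (19). Summing by parts,

$$0\ge h_r\Sigma_r-\sum_{m<r}(h_{m+1}-h_m)\Sigma_m+\sum_{j>r}h_j\nu_j\;\ge\; h_r\Big(\mathcal N-\sum_{j\le r}n_j\Big).$$

*The survival probability.* Let $\kappa=1/\varepsilon_r>1$. Subtracting Eq. (27) from $\kappa$ times the first of Eqs. (25) gives

$$\alpha^\dagger\left[\kappa-E+Z^\dagger(E^{-1}-\kappa)Z\right]\alpha=\kappa-F.$$

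Take determinants and put $D_2=E^{1/2}(\kappa-E)^{-1/2}$. Then

$$\mathcal P^2=\frac{\det(\kappa-E)}{\det(\kappa-F)}\;\det\!\left[I+D_2R^\dagger(I-\kappa E)RD_2\right]. \tag{38}$$

By Eq. (19), the first factor is at least $\prod_{j\le r}(\kappa-\varepsilon_j)/\kappa$.

For the second factor, let $D_1\ge0$ be diagonal with $(D_1)_{jj}^2=\max(\kappa\varepsilon_j-1,0)$. Then $I-\kappa E\ge-D_1^2$, so the matrix in brackets is at least $I-(D_1RD_2)^\dagger(D_1RD_2)$. The entries of $D_1$ and $D_2$ are nonincreasing. Moreover, $(D_1D_2)_{jj}=0$ for $j>r$, while

$$1-(D_1D_2)_{jj}^2=\frac{\kappa(1-\varepsilon_j^2)}{\kappa-\varepsilon_j}>0\qquad\text{for } j\le r.$$

The lower matrix is thus positive definite, and by Eq. (A4) its determinant is at least the product of these $r$ numbers. Multiplying the two lower bounds gives $\prod_{j\le r}(1-\varepsilon_j^2)$.

*Equality.* In the stated case the system splits into $r$ driven oscillators and $N-r$ time-independent ones. For one driven oscillator, Eqs. (25) and (27) give $|\beta|^2=n_j$ and $|\alpha|^{-2}=1-\varepsilon_j^2$. ∎

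**The Driven Mode for $r=1$:** For a fully coupled system with $c>0$, Eq. (30) shows that the driven mode ends with

$$\sum_j|\beta_{jN}|^2=\sum_jw_jn_j \tag{39}$$

quanta. This is a weighted average of Planck numbers. For $N=2$ it equals $[(M_1-L_1)n_1+(L_2-M_1)n_2]/(L_2-L_1)$.

### 6.3 Uncertainties

Take the title Hamiltonian, fully coupled, with $A>0$ and $c>0$, in its initial vacuum. Then $(\Delta y_1)^2=\sum_j|e_1^TU_j|^2$, and similarly for $y_1'$. As $t\to\infty$, Eqs. (22), (34) and (35) give

$$\tau(\Delta y_1)^2=\sum_jw_j\frac{L_j+\sin2\tau}{\sinh2\pi\lambda_j}+o(1),\qquad \frac4\tau(\Delta y_1')^2=\sum_jw_j\frac{L_j-\sin2\tau}{\sinh2\pi\lambda_j}+o(1).$$

The term $d\,y$ in Eq. (4) is negligible in $p_1$ in this limit. Hence

$$\liminf_{t\to\infty}\,(\Delta x_1)^2(\Delta p_1)^2=\frac14\Big(\sum_jw_j\tanh\pi\lambda_j\Big)\Big(\sum_jw_j\coth\pi\lambda_j\Big). \tag{40}$$

For $N=1$ this equals $\frac14$. For $N\ge2$ it is strictly larger, by the Cauchy–Schwarz inequality. The driven oscillator then stays away from minimum uncertainty at all late times.

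## 7. CONCLUSION

The power-law oscillator of [1] remains exactly solvable when it is coupled, with any strength, to any number of oscillators of the scale-invariant class $b=a-2$ in the manner of Eq. (2). The solution covers all real powers and all coupling matrices.

For $A>0$ and a drive of rank one, the two spectra $\{\lambda_j\}$ and $\{\mu_k\}$ determine the whole Bogoliubov matrix. For a drive of any rank, Eq. (7) gives the exact maximum of $\mathcal N$ and the exact minimum of $\mathcal P$ over all drives of that rank.

There are two limitations. We have no closed-form functions for non-commuting drives with $r\ge2$. Also, the results on quanta require $A>0$, since otherwise there is no vacuum at $u\to-\infty$. This excludes $\Lambda=0$ from those results, although not from Result 1, Section 4 or Section 6.1.

## APPENDIX A

We collect the known formulas used above.

**Hypergeometric Asymptotics** [19, §16.11]: Suppose that no parameter is a nonpositive integer and that no two upper parameters differ by an integer. Put $\vartheta=\sum\mathsf a_l-\sum\mathsf b_l+\frac12$. Then, as $x\to+\infty$,

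$$\begin{aligned}\frac{\prod\Gamma(\mathsf a_l)}{\prod\Gamma(\mathsf b_l)}\,{}_pF_{p+1}(\mathsf a;\mathsf b;-x)={}&\frac{x^{\vartheta/2}}{\sqrt\pi}\left[\cos\Big(2\sqrt x+\frac{\pi\vartheta}2\Big)+O(x^{-1/2})\right]\\&+\sum_m x^{-\mathsf a_m}\left[\Gamma(\mathsf a_m)\frac{\prod_{l\ne m}\Gamma(\mathsf a_l-\mathsf a_m)}{\prod_l\Gamma(\mathsf b_l-\mathsf a_m)}+O(x^{-1})\right].\end{aligned} \tag{A1}$$

The hypotheses hold in Section 5.3, where all the roots $\sigma$ and $\rho$ are distinct and purely imaginary.

**Gamma Functions:** For real $x$ and $y$, the identity $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ gives

$$|\Gamma(1+ix+iy)\,\Gamma(1+ix-iy)|^2=\frac{2\pi^2(x^2-y^2)}{\cosh2\pi x-\cosh2\pi y},\qquad |\Gamma(1+2ix)|^2=\frac{2\pi x}{\sinh2\pi x}. \tag{A2}$$

**Cauchy Determinants:** Up to sign,

$$\det\Big[\frac1{x_j-y_k}\Big]=\frac{\prod_{j<k}(x_j-x_k)(y_j-y_k)}{\prod_{j,k}(x_j-y_k)}.$$

Applying this to $(\varepsilon,\eta)$ and to $(\varepsilon+\varepsilon^{-1},\eta+\eta^{-1})$ yields

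$$\left|\frac{\det\left[(\eta_k-\varepsilon_j)^{-1}(1-\varepsilon_j\eta_k)^{-1}\right]}{\det\left[(\eta_k-\varepsilon_j)^{-1}\right]}\right|=\frac{\prod_{j<k}(1-\varepsilon_j\varepsilon_k)(1-\eta_j\eta_k)}{\prod_{j,k}(1-\varepsilon_j\eta_k)}. \tag{A3}$$

By continuity this also holds at $\eta_N=0$.

**Singular Values** [20, Sec. 3.3]: Let $D_1$ and $D_2$ be diagonal with non-negative, nonincreasing entries, and let $\|R\|\le1$. Let $\varsigma_1\ge\varsigma_2\ge\dots$ be the singular values of $D_1RD_2$, and suppose $\delta_j=(D_1D_2)_{jj}<1$.

Horn's inequality gives $\prod_{j\le m}\varsigma_j\le\prod_{j\le m}\delta_j$ for every $m$. This implies $\sum_{j\le m}\varsigma_j^{2n}\le\sum_{j\le m}\delta_j^{2n}$ for all $n\ge1$. Summing over $n$ with weights $1$ and $1/n$,

$$\sum_{j\le m}\frac{\varsigma_j^2}{1-\varsigma_j^2}\le\sum_{j\le m}\frac{\delta_j^2}{1-\delta_j^2},\qquad \prod_{j\le m}(1-\varsigma_j^2)\ge\prod_{j\le m}(1-\delta_j^2). \tag{A4}$$

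## APPENDIX B

We prove the two statements made at Eq. (23). Write $A$ in the basis $\psi_k$, replace its undriven–undriven block by zero, and add $\frac1{16}$ to each driven diagonal entry. Call the result $\hat A$. Differentiating Eq. (22) and using Eq. (5) gives the exact system

$$(W_k^\pm)'=\mp i\theta_k'W_k^\pm\mp i\sum_l\frac{\hat A_{kl}}{2\sqrt{\theta_k'\theta_l'}}\,(W_l^++W_l^-).$$

In each nonzero term of the sum, at least one of $\theta_k'$ and $\theta_l'$ is proportional to $\tau$. Also $du=2\,d\tau/\tau$. So, with $\mathcal G=\operatorname{diag}(e^{-i\theta_k},e^{i\theta_k})$,

$$\frac{dW}{d\tau}=\frac{d\mathcal G}{d\tau}\mathcal G^{-1}W+\mathcal R(\tau)W,\qquad \mathcal R=O(|\tau|^{-3/2}),$$

where $\mathcal R$ is holomorphic.

The far end of the strip $-\pi\le\operatorname{Im}u\le0$ is the region

$$\mathcal D=\{\operatorname{Re}\tau\ge0,\ \operatorname{Im}\tau\le0,\ |\tau|\ge\tau_1\},$$

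which is mapped into itself by $\tau\mapsto\tau+h$ for $h\ge0$. With $\chi=(\chi^+,\chi^-)$, consider

$$W(\tau)=\mathcal G(\tau)\chi-\int_0^\infty\mathcal G(\tau)\,\mathcal G(\tau+h)^{-1}\,\mathcal R(\tau+h)\,W(\tau+h)\,dh. \tag{B1}$$

The matrix $\mathcal G(\tau)\mathcal G(\tau+h)^{-1}$ is uniformly bounded on $\mathcal D$. Its driven entries have modulus one, and its undriven entries have modulus at most $e^{\pi\mu_k}$. Since $|\tau+h|^2\ge|\tau|^2+h^2$, the integral is $O(|\tau|^{-1/2})\sup\|W\|$. For large $\tau_1$, the integral operator is therefore a contraction on bounded continuous functions, both on the real ray $\tau\ge\tau_1$ and on $\mathcal D$.

On the real ray, $\mathcal G\chi$ is bounded for every $\chi$. So Eq. (B1) has a bounded solution, which satisfies the differential equation and Eq. (23). The map from $\chi$ to this solution is linear and injective. By counting dimensions, it is a bijection onto all solutions. This is the first statement.

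If $\chi^-=0$, then $\mathcal G\chi$ is bounded on all of $\mathcal D$, because $|e^{-i\theta_k}|\le1$ there. The iteration of Eq. (B1) then converges uniformly on $\mathcal D$. Its limit is continuous, obeys Eq. (23) uniformly, and is a holomorphic solution in the interior. It agrees with the previous solution on the real ray, so it is that solution's analytic continuation. This is the second statement.
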